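\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\begin{document}
\title{Deficient coefficients and solutions of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Heittokangas asked whether all non-trivial solutions of $f''+Af'+Bf=0$
have infinite order if $A$ has finite order, $\delta(0,A)>0$ and $B$ is a
non-constant polynomial. We prove this except in one case: the degree of $B$
is at least $2\rho(A)-2$ and lies in a certain residue class, and the
leading coefficient of $B$ lies on a certain ray.
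\end{abstract}
\maketitle

\section{Introduction}
We consider the equation
\begin{equation}\label{ode}
f''+Af'+Bf=0,
\end{equation}
where $A$ is an entire function of finite order $\rho(A)$ and $B$ is a
polynomial. Heittokangas asked whether every solution $f\not\equiv0$ has
infinite order if $0$ is a deficient value of $A$ and $B$ is not constant
(see \cite{G2}, Question 5.2). We prove that this is so if
$\deg B<2\rho(A)-2$, and also if $\deg B$ avoids one residue class, which
depends only on $A$. In each of the other degrees it is so unless the leading
coefficient of $B$ has one particular argument. We do not decide this last
case, so our answer is not complete.

For $A=e^{-z}$ the problem was solved by Langley \cite{La}, after
\cite{F}, \cite{AO} and \cite{G1}. Restrictions of the above kind were found
by Long, Shi, Wu and Zhang \cite{LSWZ} for $A=he^P$, where $P$ is a polynomial
and $\rho(h)<\deg P$. Coefficients with a deficient value were treated by Wu
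and Zhu \cite{WZ}, but for transcendental $B$ of lower order less than $1/2$.
We know of no earlier result for polynomial $B$ which assumes only
$\delta(0,A)>0$.

The difficulty is that the set where $A$ is small need not resemble a union of
sectors. We touch its boundary from inside with a disc and rescale at the
point of contact. The use of subharmonic limits goes back to \cite{AB} and
\cite{ES}. The latter paper also exploits the principle, basic here, that two
domains facing each other leave no room for a third.

\section{Deficient values}
We use the standard notation of Nevanlinna theory (see \cite{Ha}) and write
$D(z,s)$ for the closed disc with centre $z$ and radius $s$.

Throughout, $A$ is a non-constant entire function of finite order and $a\in\C$
is a value with
\[
\delta=\delta(a,A)=\liminf_{r\to\infty}\frac{m(r,1/(A-a))}{T(r,A)}>0 .
\]
We put $H=A-a$ and $T(r)=T(r,H)=T(r,A)+O(1)$, and we fix a number
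$\rho>\rho(A)$. An entire function with a finite deficient value has order
greater than $1/2$ (see \cite{EF}), so $\rho(A)>1/2$.

The letter $B$ always denotes a polynomial $bz^n+\ldots$ of degree $n\ge0$,
with $b\ne0$.

\begin{definition}
The polynomial $B$ is ``exceptional'' if \eqref{ode} has a solution
$f\not\equiv0$ of finite order.
\end{definition}

\begin{definition}
A sequence $r_j\to\infty$ is ``regular'' if $T(r_j)\ge r_j^{1/2}$ and
$T(xr_j)\le x^\rho T(r_j)$ for all $x\ge1$ and all $j$.
\end{definition}

For a regular sequence and $x\ge 1$ we have
\begin{equation}\label{max}
\log M(xr_j,H)\le 3T(2xr_j)\le 3(2x)^\rho\,T(r_j).
\end{equation}

\begin{lemma}\label{radii}
Let $s\ge1/2$ and assume $\limsup T(r)/r^s=\infty$. Then there is a regular
sequence with $T(r_j)/r_j^s\to\infty$. In particular, regular sequences exist.
\end{lemma}

\begin{proof}
Note that $s<\rho$. Choose $s_j\to\infty$ with $T(s_j)/s_j^s\to\infty$, and let
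$r_j$ be a point where $T(r)/r^\rho$ attains its maximum on $[s_j,\infty)$.
Then $T(xr_j)\le x^\rho T(r_j)$ for $x\ge1$, and
$T(r_j)/r_j^s\ge T(s_j)/s_j^s$. For the last assertion take $s=1/2$.
\end{proof}

\section{Examples}

\subsection{Constant polynomials}\label{frei}
The function $f=1+e^z$ solves $f''+e^{-z}f'-f=0$. Thus $B=-1$ is exceptional
for $A=e^{-z}$ (compare \cite{F}).

\subsection{Coefficients without a deficient value}
Some hypothesis on $A$ is needed. Let $P$ be a non-constant polynomial, let $f$
be a primitive of $e^P$, and put $A=-P'-Bfe^{-P}$. Then $f$ is a solution of
\eqref{ode} of finite order, whatever $B$ is.

\subsection{Exponential sums}\label{sums}
Let $0<\beta<\pi$ and $A=e^z+\exp(e^{i\beta}z)$. The indicator
$\max\{\cos\theta,\cos(\theta+\beta)\}$ of $A$ is negative on an interval of
length $\pi-\beta$, so $\delta(0,A)>0$. The zeros of $A$ have exponent of
convergence $1=\rho(A)$, so $A$ is not of the form treated in \cite{LSWZ}.

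\section{Subharmonic functions}
We need two known results. For the first see \cite{Ho}, Theorems 3.2.12 and
3.2.13.

\begin{proposition}\label{compact}
Let $u_j$ be subharmonic functions on $\C$ which are locally uniformly bounded
above, and assume that the numbers $\max_{D(0,1)}u_j$ are bounded below.

Then, along a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ in
$L^1_{loc}$, where $u\not\equiv-\infty$ is subharmonic. Moreover
$\limsup_j\max_Eu_j\le\max_Eu$ for every compact set $E$.
\end{proposition}

The second is Tsuji's form of Carleman's inequality (\cite{T}, Theorems III.67
and III.68).

\begin{proposition}\label{tsuji}
Let $v\ge0$ be continuous and subharmonic in a neighbourhood of $D(0,R)$. Put
$\theta(t)=\infty$ if $v>0$ on the whole circle $|w|=t$. Otherwise let
$\theta(t)$ be the angular measure of the part of this circle where $v>0$.

Then, for $0\le s\le R/4$ and with an absolute constant $C_*$,
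\[
\max_{D(0,s)}v\le C_*\exp\Bigl(-\pi\int_{2s}^{R/2}\frac{dt}{t\,\theta(t)}\Bigr)
\max_{D(0,R)}v .
\]
\end{proposition}

\section{Tangent discs}
The differential equation plays no role in this section.

\begin{definition}\label{def-contact}
Let $(r_j)$ be regular and put $\Lambda_j=T(r_j)/r_j$. A ``contact sequence''
consists of points $z_j$ and unit complex numbers $\nu_j$ which, for some
constants $c>0$ and $0<\eta<1/2$, have the following properties.
\begin{enumerate}
\item $r_j/2\le|z_j|\le3r_j$ and $|H(z_j)|=1$.
\item With $R_j=\eta r_j$ we have, for all $w\in\Delta_j=D(R_j,R_j)$,
\[
\log|H(z_j+\nu_jw)|\le-c\Lambda_j\bigl(R_j-|w-R_j|\bigr).
\]
\item $z_j/|z_j|$ converges to some $\omega$, and $\nu_j$ converges to some
$\nu$.
\end{enumerate}
The pair $(\omega,\nu)$ is the ``limit'' of the contact sequence.
\end{definition}

\begin{proposition}\label{contact}
Every regular sequence has a subsequence which carries two contact sequences,
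with limits $(\omega_1,\nu_1)$ and $(\omega_2,\nu_2)$ such that
$\omega_1\ne\omega_2$.
\end{proposition}

\begin{proof}
Put $v_j(\zeta)=\log|H(r_j\zeta)|/T(r_j)$. These functions are locally
uniformly bounded above by \eqref{max}, and $\max_{D(0,1)}v_j\ge1$. So we may
assume that $v_j\to v$ as in prop.~\ref{compact}.

For large $j$ and $1\le x\le2$ we have $m(xr_j,1/H)\ge\frac{\delta}{2}T(r_j)$.
Hence the integral of the negative part of $v_j$ over $1<|\zeta|<2$ is at least
$\delta$, and $v(\zeta_0)<0$ at some point $\zeta_0$ of this annulus. By upper
semicontinuity and prop.~\ref{compact} there are $c_0,\eta_0>0$ such that
$v_j\le-c_0$ on $D(\zeta_0,\eta_0)$ for large $j$.

On the circle $|\zeta|=|\zeta_0|$ the mean of $v_j^+$ is at least $1$, while
$v_j\le3\cdot4^\rho$. Therefore $v_j>0$ on a part of this circle of angular
measure at least $\beta=2\pi/(3\cdot4^\rho)$.

Fix $0<\eta<\min\{\eta_0/8,\beta/4,1/2\}$ and put
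$D_\tau=D(\zeta_0e^{i\tau},\eta)$. Let $[\tau_1,\tau_2]$ be the largest interval
containing $0$ such that $v_j\le0$ on $D_\tau$ for all $\tau$ in it. It depends
on $j$, and
\[
\eta_0/2\le\tau_2-\tau_1\le2\pi-\beta .
\]
By maximality, each of $D_{\tau_1}$ and $D_{\tau_2}$ has a boundary point at
which $v_j=0$. Let $z_j$ be $r_j$ times this point, and let $\nu_j$ be the inner
unit normal there. This defines two sequences with property (1).

Let $\tau\in[\tau_1,\tau_2]$ and $x>0$. If $v_j\le-x$ on
$D(\zeta_0e^{i\tau},\eta/4)$, then $v_j\le-x/2$ on $D(\zeta_0e^{i\tau},\eta/2)$
by the three circles theorem. The latter disc contains
$D(\zeta_0e^{i\tau'},\eta/4)$ if $|\tau'-\tau|\le\eta/8$. Starting from
$\tau=0$, after at most $1+16\pi/\eta$ steps we obtain
\begin{equation}\label{tube}
v_j\le-c_1\quad\text{on }D(\zeta_0e^{i\tau},\eta/4)\text{ for all }
\tau\in[\tau_1,\tau_2],
\end{equation}
with $c_1>0$ independent of $j$. The three circles theorem, together with
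$\log(\eta/s)\ge1-s/\eta$, now gives $v_j\le-\frac{c_1}{2}(1-s/\eta)$ at
distance $s\le\eta$ from the centre of $D_{\tau_1}$ or $D_{\tau_2}$. This is
property (2), with $c=c_1/(2\eta)$.

Property (3) holds along a subsequence. The argument of a point of $D_\tau$
differs from that of its centre by at most $2\eta$. So the arguments of our two
points differ by a number in $[\eta_0/2-4\eta,\,2\pi-\beta+4\eta]$, which is a
compact subset of $(0,2\pi)$. Thus $\omega_1\ne\omega_2$.
\end{proof}

\section{Large values of the coefficient}
From now until \S\ref{last} we assume that $B$ is exceptional, and
$f\not\equiv0$ is a solution of \eqref{ode} of finite order. Fix an integer
$\alpha>\max\{\rho(f),\rho(A),n\}$ and put
\[
K=2\alpha+1,\qquad N=4\alpha+4K+4 .
\]

\begin{proposition}\label{large}
Let $\Omega_r=\{z\in D(0,5r):|H(z)|\ge r^N\}$. For all large $r$:
\begin{enumerate}
\item $|f'/f|\le1/r$ and $\log|f|\ge-r^N$ on $\Omega_r$;
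\item $|f(z)|\le2|f(z')|$ if $z$ and $z'$ lie in a connected subset of
$\Omega_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $f$ has $O(r^\alpha)$ zeros in $D(0,12r)$. Let
$\epsilon=r^{-\alpha-K}$. At the points of $D(0,6r)$ whose distance from the
zeros is at least $\epsilon$, the differentiated Poisson--Jensen formula gives
$f'/f=O(r^\alpha/\epsilon)$ and $(f'/f)'=O(r^\alpha/\epsilon^2)$. At these
points we therefore have
\begin{equation}\label{logder}
f''/f=O(r^{4\alpha+2K}).
\end{equation}

Let $z\in\Omega_r$. We apply prop.~\ref{tsuji} to $v=\log^+(e\,r^{-N}|H|)$ on
$D(z,1)$, with $s=0$. Here $v(z)\ge1$ and $v\le r^\alpha$. So the set of radii
$t\le1/2$ for which $v$ vanishes somewhere on $\partial D(z,t)$ has logarithmic
measure at most $2\alpha\log r+O(1)$. The radii $t\in[r^{-K},1/2]$ for which
$\partial D(z,t)$ comes within $\epsilon$ of a zero of $f$ have logarithmic
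measure $O(r^{\alpha+K}\epsilon)=O(1)$. Since $K>2\alpha$, there is a radius
$t\in[r^{-K},1/2]$ which belongs to neither set.

On $\partial D(z,t)$ we have $|A|\ge r^N/3$, and \eqref{logder} holds. The
equation $Af'/f=-f''/f-B$ gives $|f'/f|\le r^{-2K-3}$ on this circle. By the
argument principle $f$ has no zero inside it, and by the maximum principle
\begin{equation}\label{flat}
|f'/f|\le r^{-2K-3}\quad\text{on }D(z,r^{-K}).
\end{equation}
In particular $\log|f|$ is harmonic on $D(z,r^{-K})$. The integral of its
negative part over $D(0,6r)$ is $O(r^{\alpha+2})$ by the First Main Theorem. The
mean value property therefore gives $\log|f(z)|\ge-O(r^{\alpha+2+2K})$. This
proves (1).

For (2), cover the connected set by those closed squares of a grid of mesh
$r^{-K}/2$ which meet it. There are $O(r^{2K+2})$ of them, and their union is
connected. By \eqref{flat} the oscillation of $\log|f|$ on each square is at
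most $r^{-3K-3}$. So its oscillation on the union tends to zero.
\end{proof}

\section{Rescaling at the point of contact}\label{rescale}
Fix a contact sequence. We always take $j$ large, and we drop this index from
$r_j$, $R_j$, $\Lambda_j$ and $\Delta_j$. Constants do not depend on $j$. We
write $f_j,A_j,B_j,H_j$ for the compositions of $f,A,B,H$ with
$w\mapsto z_j+\nu_jw$, so that
\begin{equation}\label{odej}
f_j''+\nu_jA_jf_j'+\nu_j^2B_jf_j=0 .
\end{equation}
Put
\[
\ell=r^{3/4},\qquad\kappa=r^{n/2}.
\]
Then $\Lambda\ell\ge r^{1/4}$. Since $R-|w-R|\ge\Re w-|w|^2/(2R)$, we have
\begin{equation}\label{hopf}
\log|H_j(w)|\le-c\Lambda\Bigl(\Re w-\frac{|w|^2}{2R}\Bigr)
\quad\text{for }w\in\Delta .
\end{equation}
In particular,
\begin{equation}\label{arc}
\log|H_j(w)|\le-c\Lambda|w|/4\quad\text{if }|w|\le R/2,\ |\arg w|\le\pi/3 .
\end{equation}

\subsection{The opposite domain}
Because $|H_j(0)|=1$, the mean of $\log|H_j|$ over any circle about $0$ is
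non-negative. By \eqref{arc} there is therefore a point $w_*$ with
\[
|w_*|=\ell,\qquad\log|H_j(w_*)|\ge c\Lambda\ell/8 .
\]
Let $U$ be the component of $\{w:|w|<r,\ |H_j(w)|>r^N\}$ which contains $w_*$.
It is disjoint from $\Delta$, and $z_j+\nu_jU\subset\Omega_r$. Let $\gamma(t)$ be
the angular measure of the part of the circle $|w|=t$ which lies neither in
$\Delta$ nor in $U$.

\begin{lemma}\label{gap}
There is a constant $\Gamma>0$ such that
\[
\int_{2\ell}^{R}\gamma(t)\,\frac{dt}{t}\le\Gamma .
\]
\end{lemma}

\begin{proof}
Let $v=\log|H_j|-N\log r$ on $U$ and $v=0$ elsewhere. This function is
continuous and subharmonic for $|w|<r$. We have $v(w_*)\ge c\Lambda\ell/16$, and
$v=O(\Lambda r)$ by \eqref{max}. Prop.~\ref{tsuji}, applied on $D(0,2R)$ with
$s=\ell$, gives
\[
\int_{2\ell}^R\frac{\pi}{\theta(t)}\,\frac{dt}{t}
\le\log\frac r\ell+O(1)=\int_{2\ell}^R\frac{dt}{t}+O(1).
\]
For $t\le R$ the disc $\Delta$ cuts out of the circle $|w|=t$ an arc of angle
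$2\arccos(t/2R)\ge\pi-2t/R$. Hence $\theta(t)\le\pi+2t/R-\gamma(t)$, and
\[
\frac{\pi}{\theta(t)}\ge2-\frac{\theta(t)}{\pi}
\ge1+\frac{\gamma(t)-2t/R}{\pi}.
\]
Inserting this into the previous inequality proves the lemma.
\end{proof}

\subsection{A bound for the solution}
We normalize $f_j$ by means of
\[
Y=|f_j(0)|+|f_j'(0)|/\kappa,\qquad L=\log\max\{Y,\,2|f_j(w_*)|\},
\]
and we put $\mu(s)=\max_{D(0,s)}\log|f_j|-L$.

\begin{proposition}\label{bound}
There is a constant $C_1$ such that
\[
-\log2\le\mu(s)\le C_1\kappa s\qquad\text{for }\ell\le s\le r^{7/8}.
\]
\end{proposition}

\begin{proof}
The lower bound holds because $|w_*|=\ell$ and because
$Y\le2\max_{D(0,1)}|f_j|$ by Cauchy's estimate.

On $\Delta$ we have $|A_j|\le|a|+1$ and $B_j=O(\kappa^2)$. By \eqref{odej} the
vector $(f_j,f_j'/\kappa)$ satisfies there a linear system with coefficients
$O(\kappa)$. Gronwall's lemma along the segment from $0$ to $w$ gives
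$|f_j(w)|\le Ye^{C_0\kappa|w|}$ on $\Delta$, for some constant $C_0$. On $U$ we
have $|f_j|\le2|f_j(w_*)|$ by prop.~\ref{large}. Thus
\begin{equation}\label{both}
\log|f_j(w)|\le L+C_0\kappa|w|\quad\text{on }\Delta\cup U .
\end{equation}
Prop.~\ref{large} also gives $L\ge-r^N$, whence $\mu(R)\le2r^N$.

Let $Q\ge8$, $s\ge\ell$ and $Qs\le R$. Consider
$v=(\log|f_j|-L-C_0\kappa Qs)^+$ on $D(0,Qs)$. By \eqref{both} it vanishes on
$\Delta\cup U$, so $\theta(t)\le\gamma(t)$ in prop.~\ref{tsuji}. By the
Cauchy--Schwarz inequality and lemma~\ref{gap},
\[
\int_{2s}^{Qs/2}\frac{dt}{t\,\gamma(t)}\ge\frac{\log^2(Q/4)}{\Gamma}.
\]
Put $N'=8N+8$ and fix $Q$ so large that
$C_*\exp\bigl(-\pi\log^2(Q/4)/\Gamma\bigr)\le Q^{-N'}$. Then
prop.~\ref{tsuji} yields
\[
\mu^+(s)\le C_0\kappa Qs+Q^{-N'}\mu^+(Qs).
\]
We iterate this up to the largest radius $Q^is$ not exceeding $R$, and obtain
\[
\mu^+(s)\le2C_0Q\kappa s+\Bigl(\frac{Qs}{R}\Bigr)^{N'}2r^N .
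\]
For $s\le r^{7/8}$ the last term is $O(1/r)$.
\end{proof}

\section{The degree}

\begin{proposition}\label{degree}
If $B$ is exceptional, then $T(r,A)=O(r^{1+n/2})$.
\end{proposition}

\begin{proof}
Assume the contrary. By lemma~\ref{radii} and prop.~\ref{contact} there is a
contact sequence with $\Lambda/\kappa\to\infty$. We use the notation of
\S\ref{rescale} and put $S=\Lambda\ell$ and
\[
F_j=f_j''+\nu_jaf_j'+\nu_j^2B_jf_j=-\nu_jH_jf_j' .
\]
By prop.~\ref{bound} we have $\log|f_j|\le L+o(S)$ on $D(0,9\ell)$. By Cauchy's
estimates, and since $\log r=o(S)$, the same bound holds for $f_j'$, $f_j''$ and
$F_j$ on $D(0,8\ell)$.

On one third of the circle $|w|=8\ell$ the estimate \eqref{arc} gives
$\log|F_j|\le L-2cS+o(S)$. The Poisson kernel of a disc is at least $1/3$ on the
concentric disc of half the radius. Hence
\[
\log|F_j|\le L-cS/5\quad\text{on }D(0,4\ell).
\]

The mean of $\log|H_j|$ over $|w|=4\ell$ is non-negative. So the mean of
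$\log|f_j'|$ over this circle is at most $L-cS/5$. As $\log|f_j'|\le L+o(S)$ at
each of its points, a second application of the Poisson integral gives
\[
\log|f_j'|\le L-cS/16\quad\text{on }D(0,2\ell).
\]
By Cauchy's estimate the same bound holds for $f_j''$ on $D(0,\ell)$.

On $D(0,\ell)$ we have $|B_j|\ge|b|/2$, because $|z_j|\ge r/2$. Solving the
definition of $F_j$ for $f_j$, we find $\mu(\ell)\le-cS/16+O(1)$. This
contradicts the lower bound in prop.~\ref{bound}.
\end{proof}

\section{The leading coefficient}

\begin{proposition}\label{leading}
Let $B$ be exceptional, and assume that $n\ge1$ or $a=0$. Let $(\omega,\nu)$ be
the limit of any contact sequence.

Then $b\,\omega^n\nu^2$ is real and negative.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{rescale} and pass to subsequences freely. We may
assume that $|z_j|/r\to\varrho\in[1/2,3]$. Choose $k\ne0$ with
\[
k^2=-b\,\varrho^n\omega^n\nu^2 .
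\]
We have to show that $k$ is real.

{\em Choice of the scale.}
Divide $[2\ell,r^{7/8}]$ into $\lfloor\sqrt{\log r}\rfloor$ intervals of equal
logarithmic length. By lemma~\ref{gap} the integral of $\gamma(s)\,ds/s$ over
one of them is $O(1/\sqrt{\log r})$. Let $t$ be the geometric mean of its
endpoints. Then $t/\ell\to\infty$, $t/r^{7/8}\to0$ and
\begin{equation}\label{nogap}
\int_{t/x}^{xt}\gamma(s)\,\frac{ds}{s}\to0\quad\text{for every fixed }x>1 .
\end{equation}
Put
\[
S=\kappa t,\qquad\phi_j(\zeta)=f_j(t\zeta),\qquad G_j=\frac{\phi_j'}{\phi_j},
\qquad u_j=\frac{\log|\phi_j|-L}{S}.
\]
By prop.~\ref{bound} the functions $u_j$ satisfy the hypotheses of
prop.~\ref{compact}. So we may assume that $u_j\to u$ and
$G_j/S=2\partial u_j\to2\partial u$ in $L^1_{loc}$, where $u$ is subharmonic
on $\C$.

{\em The left half-plane.}
Let $E$ be a compact subset of $\{\Re\zeta<0\}$. The set $tE$ does not meet
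$\Delta$. By \eqref{nogap} the area of $\{\zeta\in E:t\zeta\notin U\}$ tends to
zero. If $t\zeta\in U$, then $|G_j(\zeta)|/S\le1/(\kappa r)$ by
prop.~\ref{large}. Therefore
\begin{equation}\label{left}
\partial u=0\quad\text{almost everywhere in }\{\Re\zeta<0\}.
\end{equation}

{\em The right half-plane.}
Equation \eqref{odej} reads
\begin{equation}\label{riccati}
\frac{G_j'}{S^2}+\Bigl(\frac{G_j}{S}\Bigr)^2
+\nu_j\frac{A_j(t\zeta)}{\kappa}\,\frac{G_j}{S}
+\nu_j^2\frac{B_j(t\zeta)}{\kappa^2}=0 .
\end{equation}
The last term tends to $-k^2$, because $t/r\to0$. If $\Re\zeta>0$, then
$t\zeta\in\Delta$ for large $j$, and $H_j(t\zeta)\to0$ by \eqref{hopf}. Since
$n\ge1$ or $a=0$, it follows that $A_j(t\zeta)/\kappa\to0$.

We claim that the first term tends to zero in measure on every disc $D(0,x)$.
As $u_j\to u$ in $L^1_{loc}$, the number of zeros $\zeta_i$ of $\phi_j$ in
$D(0,2x)$, counted with multiplicity, is $O(S)$. The function
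$Su_j-\sum_i\log|\zeta-\zeta_i|$ is harmonic in $D(0,2x)$ and has $L^1$-norm
$O(S)$ there. Hence
\[
G_j'(\zeta)=-\sum_i\frac{1}{(\zeta-\zeta_i)^2}+O(S)\quad\text{on }D(0,x).
\]
The function $|\zeta|^{-4/3}$ is locally integrable. So the integral of
$|G_j'|^{2/3}$ over $D(0,x)$ is $O(S)$, and that of $|G_j'/S^2|^{2/3}$ is
$O(S^{-1/3})$. This proves the claim.

Passing to the limit in \eqref{riccati} we get
\begin{equation}\label{right}
2\partial u=\pm k\quad\text{almost everywhere in }\{\Re\zeta>0\},
\end{equation}
where the sign may depend on the point.

{\em Conclusion.}
Let $\xi=i\bar k$. The distributional derivative of $u$ in the direction $\xi$
is the locally integrable function $\Re(2\xi\,\partial u)$. By \eqref{left} and
\eqref{right} it vanishes almost everywhere in $\C$. So $u$, and with it
$\partial u$, is invariant under translation by real multiples of $\xi$. If $k$
is not real, then $\Re\xi=\Im k\ne0$, and such a translation moves a disc from
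the right half-plane into the left one. This is incompatible with \eqref{left}
and \eqref{right}.
\end{proof}

\section{Exceptional polynomials}\label{last}
We can now state our result.

\begin{theorem}\label{main}
Let $A$ be a non-constant entire function of finite order with a deficient value
$a\in\C$. There are complex numbers $\omega_1\ne\omega_2$ and $\nu_1,\nu_2$, all
of modulus one and depending only on $A$ and $a$, with the following property.

Let $B=bz^n+\ldots$ be a polynomial of degree $n$, where $n\ge1$ or $a=0$. If
$f''+Af'+Bf=0$ has a solution $f\not\equiv0$ of finite order, then
\begin{enumerate}
\item $T(r,A)=O(r^{1+n/2})$, and
\item both $b\,\omega_1^n\nu_1^2$ and $b\,\omega_2^n\nu_2^2$ are real and
negative.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the two limits provided by lemma~\ref{radii} and prop.~\ref{contact}. They
are chosen without reference to $B$ or $f$. Now apply prop.~\ref{degree} and
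prop.~\ref{leading}.
\end{proof}

By \S\ref{frei} the exponent in (1) is sharp for $n=0$.

\begin{corollary}
Let $A$ be an entire function of finite order with $\delta(0,A)>0$. There are
integers $d\ge2$ and $n_0$ and real numbers $\lambda_0,\lambda_1$, depending
only on $A$, such that all solutions $f\not\equiv0$ of \eqref{ode} have infinite
order as soon as $B=bz^n+\ldots$ satisfies one of the following conditions:
\begin{enumerate}
\item $n<2\rho(A)-2$.
\item $n\not\equiv n_0\pmod d$.
\item $\arg b\not\equiv\lambda_0+n\lambda_1\pmod{2\pi}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first and the third case are immediate from the theorem. If $B$ is
exceptional, the theorem also gives $(\omega_1/\omega_2)^n=(\nu_2/\nu_1)^2$.
Since $\omega_1/\omega_2\ne1$, this equation has either at most one solution
$n\in\Z$, or its solutions form a residue class modulo some $d\ge2$.
\end{proof}

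The conditions become explicit if $H=A-a$ has completely regular growth with
indicator $h\not\equiv0$. By this we mean that $r^{-\rho(A)}\log|H(r\zeta)|$
tends to $|\zeta|^{\rho(A)}h(\arg\zeta)$ in $L^1_{loc}$ as $r\to\infty$.

\begin{corollary}
In the situation of theorem~\ref{main}, assume that $A-a$ has completely regular
growth. Let $(\theta_1,\theta_2)$ be a maximal interval on which $h<0$.

If $B$ is exceptional, then $be^{i(n+2)\theta_1}$ and $be^{i(n+2)\theta_2}$ are
real and positive. In particular, if $(\theta_2-\theta_1)/\pi$ is irrational,
then no non-constant polynomial is exceptional.
\end{corollary}

\begin{proof}
In the proof of prop.~\ref{contact} the limit $v$ is now a positive multiple of
$|\zeta|^{\rho(A)}h(\arg\zeta)$. We may choose $\zeta_0$ in the sector
$\theta_1<\arg\zeta<\theta_2$ and assume that $\tau_1$ and $\tau_2$ converge. By
\eqref{tube} and property (2) of def.~\ref{def-contact}, the interiors of the
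limits of $D_{\tau_1}$ and $D_{\tau_2}$ lie in this sector. At the limits of the
two points of contact we have $v\ge0$ by prop.~\ref{compact}. So each limit disc
is tangent to a side of the sector at that point, and $\nu_i=\pm i\omega_i$.
Since $\omega_1\ne\omega_2$, both sides occur. Now apply prop.~\ref{leading}.
\end{proof}

For $A=he^P$ with $\rho(h)<\deg P$ the interval has length $\pi/\deg P$, and we
recover the restrictions of \cite{LSWZ}. For the functions of \S\ref{sums} with
$\beta/\pi$ irrational, the question of Heittokangas has a positive answer for
every $B$.

\begin{remark}
The conditions of theorem~\ref{main} are necessary, but they are not sufficient.
The pair $A=e^{-z}$, $B=z^2$ satisfies them, and yet all non-trivial solutions
have infinite order by \cite{La}. The question of Heittokangas is now reduced to
pairs which satisfy both conditions, and we do not know whether any of these,
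with $n\ge1$, is exceptional.

Are there at most countably many exceptional polynomials for a given $A$?

If $\delta(0,A)>0$ and a non-zero constant is exceptional, must $A$ be periodic,
as it is in \S\ref{frei}?
\end{remark}

\end{document}
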